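\documentclass[12pt]{amsart}

\usepackage{amssymb,a4wide}

\def\sm{\smallsetminus}
\def\cost{{\rm cost}}
\def\gG{{\mathcal G}}
\def\wH{{\widetilde{H}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Buchsbaum* complexes are doubly Buchsbaum]{A short proof that
Buchsbaum* complexes are doubly Buchsbaum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Athanasiadis and Welker that
Buchsbaum* complexes are doubly Buchsbaum. It uses only the homological
description of the Buchsbaum property and the exact sequence of a pair.
Miyazaki's characterization of doubly Buchsbaum complexes, on which the
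original proof rests, is not needed. The gluing theorem and the rigidity
theorem for Buchsbaum* complexes are given shorter proofs as well.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Properties of the face ring of a simplicial complex are often lost when a
vertex is removed, and complexes for which they survive have been studied as
higher dimensional analogues of $2$-connected graphs. The aim of this note is
to explain, as directly as possible, why the Buchsbaum property survives in a
Buchsbaum* complex.

We first fix terminology; see \cite[Chapter II]{Sta} for background.
Simplicial complexes are finite and contain the empty face. A field $k$ is
fixed throughout, and all chains and homology groups have coefficients in $k$.
A complex $\Delta$, with geometric realization $|\Delta|$, is
\emph{Buchsbaum} if its face ring over $k$ is a Buchsbaum ring. For a vertex
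$v$, let $\Delta \sm v$ consist of the faces of $\Delta$ which avoid $v$. A
Buchsbaum complex $\Delta$ is \emph{doubly Buchsbaum} \cite{Mi} if each
$\Delta \sm v$ is Buchsbaum and has the dimension of $\Delta$. Doubly
Cohen-Macaulay complexes \cite{Ba} are defined in the same way. Guided by
Walker's topological description of the latter \cite[Theorem 9.8]{Wa},
Athanasiadis and Welker introduced the following class and proved the theorem
stated after it.

\begin{definition}[{\cite[Definition 1.2]{AW}}] \label{def:star}
A Buchsbaum complex $\Delta$ of dimension $d-1 \ge 0$ is \emph{Buchsbaum*}
if, for all $p \in |\Delta|$,
\begin{equation} \label{eq:star}
\dim_k \wH_{d-2}(|\Delta| - p) \ = \ \dim_k \wH_{d-2}(|\Delta|).
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Corollary 2.9]{AW}}] \label{thm:main}
If $\Delta$ is Buchsbaum* over $k$, then $\Delta$ is doubly Buchsbaum over
$k$.
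\end{theorem}

This theorem underlies the results of \cite{AW} on links, skeleta and flag
complexes, and it is applied by Browder and Klee \cite{BK} and by Nagel
\cite{Na}. The only earlier proof known to us has three stages. Condition
(\ref{eq:star}) is converted into the surjectivity of a map from global to
local homology in the top degree \cite[Proposition 2.3]{AW}. From this, maps
between the local homology groups at nested faces are shown to be surjective
\cite[Proposition 2.8]{AW}. Finally, a theorem of Miyazaki
\cite[Theorem 4.3]{Mi} is quoted, which says that surjectivity of these maps
characterizes doubly Buchsbaum complexes among Buchsbaum ones. The deletion of
a vertex is handled entirely inside that theorem.

The proof given here uses neither Miyazaki's theorem nor the maps in the top
degree. In a Buchsbaum* complex, all contrastars have the same homology as the
whole complex below the top degree. Hence, in that range, one contrastar has
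no homology relative to a smaller one. The local homology groups of
$\Delta \sm v$ are relative groups of this kind, and the theorem follows.

Two further theorems of \cite{AW} are also reproved, independently of that
argument. The gluing theorem \cite[Theorem 3.10]{AW} is obtained, under weaker
hypotheses, from one cycle and one exact sequence (Theorem \ref{thm:glue}), in
place of three separate diagram arguments. The rigidity theorem
\cite[Theorem 4.1]{AW} is reduced to Fogelsanger's theorem without induction
on the dimension (Theorem \ref{thm:rigid}).

Section \ref{sec:main} contains the complete proof of Theorem \ref{thm:main}.
Sections \ref{sec:glue} and \ref{sec:graph} deal with gluing and rigidity,
respectively.

\section{Contrastars and vertex deletion}
\label{sec:main}

This section recalls the homological form of the Buchsbaum property and proves
Theorem \ref{thm:main}. For complexes $A \subseteq B$, the groups $H_i(B,A)$
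are computed from the chain complex whose basis consists of the faces of $B$
not in $A$. Reduced homology includes degree $-1$, so that $\wH_{-1}(A) = 0$
exactly when $A$ has a vertex.

The \emph{contrastar} of a nonempty set $\sigma$ of vertices is the subcomplex
\[ \cost_\Delta(\sigma) \ = \ \{ \tau \in \Delta : \sigma \not\subseteq \tau \}. \]
It equals $\Delta \sm v$ if $\sigma = \{v\}$, and it equals $\Delta$ if
$\sigma$ is not a face. When $p$ lies in the relative interior of a face
$\sigma$, radial projection from $p$ is a deformation retraction of
$|\Delta| - p$ onto $|\cost_\Delta(\sigma)|$. We may therefore replace
$|\Delta| - p$ by $\cost_\Delta(\sigma)$, both in (\ref{eq:star}) and in the
classical description of Buchsbaum complexes by local homology, which then
reads as follows.

\begin{theorem}[Schenzel \cite{Sch}; see {\cite[Theorem II.8.1]{Sta}}]
\label{thm:schenzel}
A complex $\Delta$ of dimension $d-1$ is Buchsbaum if and only if
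$H_i(\Delta, \cost_\Delta(\sigma)) = 0$ for all nonempty faces $\sigma$ and
all $i \le d-2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d-1 = \dim \Delta$. For every nonempty set $\sigma$ of vertices,
inclusion induces isomorphisms
\begin{equation} \label{eq:iso}
\wH_i(\cost_\Delta(\sigma)) \ \xrightarrow{\ \cong\ } \ \wH_i(\Delta)
\qquad \text{for all } i \le d-2.
\end{equation}
This is trivial if $\sigma$ is not a face. If it is, then Theorem
\ref{thm:schenzel} and the exact sequence of the pair show that the map is
bijective for $i < d-2$ and onto for $i = d-2$. In the last case the two
spaces have the same finite dimension, by (\ref{eq:star}).

Now let $\Gamma = \Delta \sm v$, let $\sigma$ be a nonempty face of $\Gamma$
and set
\[ A \ = \ \cost_\Delta(\sigma) \ \subseteq \
   B \ = \ \cost_\Delta(\sigma \cup \{v\}). \]
By (\ref{eq:iso}), the inclusions of $A$ and of $B$ into $\Delta$ induce
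isomorphisms on reduced homology in degrees $i \le d-2$. Hence so does the
inclusion of $A$ into $B$, and therefore $H_i(B,A) = 0$ in these degrees. The
faces of $B$ not in $A$ are the faces of $\Delta$ which contain $\sigma$ but
not $v$. These are also the faces of $\Gamma$ not in $\cost_\Gamma(\sigma)$.
Thus
\begin{equation} \label{eq:vanish}
H_i(\Gamma, \cost_\Gamma(\sigma)) \ = \ H_i(B,A) \ = \ 0
\qquad \text{for all } i \le d-2.
\end{equation}

By Theorem \ref{thm:schenzel}, it only remains to see that
$\dim \Gamma = d-1$. The complex $\Gamma$ has a vertex, since (\ref{eq:iso})
gives $\wH_{-1}(\Gamma) \cong \wH_{-1}(\Delta) = 0$. A maximal face $\sigma$
of $\Gamma$ is therefore nonempty. It satisfies
$H_{\dim \sigma}(\Gamma, \cost_\Gamma(\sigma)) \cong k$, so
(\ref{eq:vanish}) forces $\dim \sigma = d-1$.
\end{proof}

\begin{remark}
The same lines prove a little more.
\begin{itemize}
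\item[(i)] The set $\{v\}$ may be replaced by any nonempty face $\rho$. Thus
$\cost_\Delta(\rho)$ is Buchsbaum of dimension $d-1$.
\item[(ii)] By Reisner's criterion, a complex of dimension $d-1$ is
Cohen-Macaulay exactly when it is Buchsbaum and has no reduced homology in
degrees $i \le d-2$. By (\ref{eq:iso}), the second condition passes from
$\Delta$ to $\Delta \sm v$. Hence a Cohen-Macaulay complex satisfying
(\ref{eq:star}) is doubly Cohen-Macaulay, which is one direction of Walker's
theorem \cite[Theorem 9.8]{Wa}.
\end{itemize}
\end{remark}

\begin{remark}
The case $i = d-2$ of (\ref{eq:iso}) is observed in
\cite[Proposition 2.3]{AW}. The equality of relative groups in
(\ref{eq:vanish}) is ordinary excision, and the idea of comparing the
contrastars of nested faces is present in Miyazaki's criterion. No novelty is
claimed for these ingredients. The saving comes from comparing both
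contrastars with $\Delta$ itself. That is not possible in the generality of
Miyazaki's theorem: a triangulated real projective plane is doubly Buchsbaum
over $\mathbb{Q}$, but it fails (\ref{eq:iso}).
\end{remark}

\section{Gluing manifolds with boundary}
\label{sec:glue}

This section treats the gluing construction of \cite{AW}, which extends the
convex ear decompositions of Chari \cite{Ch}. Swartz had shown earlier that
complexes with such a decomposition are doubly Cohen-Macaulay
\cite[Theorem 4.1]{Sw}.

For complexes $A \subseteq B$ and a nonempty set $\sigma$, we abbreviate
\[ H_i^\sigma(B) = H_i(B, \cost_B(\sigma)), \qquad
   H_i^\sigma(B,A) = H_i(B, A \cup \cost_B(\sigma)). \]
These groups are computed from the faces containing $\sigma$ which lie in $B$,
respectively in $B$ but not in $A$. They vanish if $\sigma \notin B$, and they
fit into a long exact sequence
\begin{equation} \label{eq:les}
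\cdots \to H_i^\sigma(A) \to H_i^\sigma(B) \to H_i^\sigma(B,A) \to
H_{i-1}^\sigma(A) \to \cdots.
\end{equation}
Given a chain $c$, let $c^\sigma$ be the sum of its terms on faces containing
$\sigma$. Cycles are taken in the augmented chain complex, and in the top
degree we identify homology classes with cycles. The next statement is part of
\cite[Proposition 2.3]{AW}; we include its short proof.

\begin{proposition} \label{prop:extend}
A Buchsbaum complex $\Delta$ of dimension $d-1$ is Buchsbaum* if and only if,
for every nonempty face $\sigma$, each element of $H_{d-1}^\sigma(\Delta)$ has
the form $z^\sigma$ for some $(d-1)$-cycle $z$ of $\Delta$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:schenzel}, the sequence
\[ \wH_{d-1}(\Delta) \xrightarrow{\ z \mapsto z^\sigma\ }
   H_{d-1}^\sigma(\Delta) \to \wH_{d-2}(\cost_\Delta(\sigma)) \to
   \wH_{d-2}(\Delta) \to 0 \]
is exact. So the first map is onto exactly when the two groups in degree $d-2$
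have equal dimension.
\end{proof}

In this notation, a $(d-1)$-dimensional \emph{homology manifold} $\Delta$
\emph{with boundary} $\partial\Delta$, a subcomplex of dimension $d-2$, is
described by two conditions on its nonempty faces $\sigma$ (compare
\cite[Section 2]{MN}):
\begin{itemize}
\item[(M1)] If $\sigma \notin \partial\Delta$, then $H_*^\sigma(\Delta)$ is
$k$, concentrated in degree $d-1$.
\item[(M2)] If $\sigma \in \partial\Delta$, then $H_*^\sigma(\Delta) = 0$ and
$H_*^\sigma(\partial\Delta)$ is $k$, concentrated in degree $d-2$.
\end{itemize}
Such a complex is Buchsbaum, and hence pure. By an \emph{orientation} of
$\Delta$ we mean a $(d-1)$-chain $\mu$ in which every facet has a nonzero
coefficient and whose boundary $\partial\mu$ is a chain of $\partial\Delta$.

\begin{theorem} \label{thm:glue}
Let $\Gamma$ be a Buchsbaum* complex and let $\Delta$ be a homology manifold
with boundary $\partial\Delta = \Gamma \cap \Delta$, both of dimension $d-1$.
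If $\Delta$ has an orientation $\mu$ for which $\partial\mu$ is a boundary in
$\Gamma$, then $\Gamma \cup \Delta$ is Buchsbaum*.
\end{theorem}

The next corollary contains \cite[Theorem 3.10]{AW}, where $\partial\Delta$ is
also assumed to be connected. To deduce it, we need a standard fact. Call two
facets \emph{adjacent} if they share a face of codimension one. Every
connected Buchsbaum complex is \emph{strongly connected}, meaning that any two
facets are joined by a sequence of successively adjacent facets. Indeed, such
a complex is pure and its vertex links are Cohen-Macaulay \cite{Sch}, hence
strongly connected \cite[Proposition 11.7]{Bj}. So any two facets with a
common vertex are joined, and connectedness does the rest.

\begin{corollary} \label{cor:glue}
Let $\Gamma$ be a Buchsbaum* complex and let $\Delta$ be a connected
orientable homology manifold with boundary
$\partial\Delta = \Gamma \cap \Delta$, both of dimension $d-1$. If the map
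$\wH_{d-2}(\partial\Delta) \to \wH_{d-2}(\Gamma)$ is zero, then
$\Gamma \cup \Delta$ is Buchsbaum*.
\end{corollary}

\begin{proof}
Orientability provides a nonzero $\mu \in H_{d-1}(\Delta, \partial\Delta)$. By
(M1) and (M2), the face shared by two adjacent facets is not in
$\partial\Delta$ and lies in no third facet. The coefficients of these facets
in $\mu$ therefore agree up to sign. By strong connectivity, $\mu$ is an
orientation. The cycle $\partial\mu$ bounds in $\Gamma$ by hypothesis, so
Theorem \ref{thm:glue} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
Set $\Sigma = \Gamma \cup \Delta$ and choose a $(d-1)$-chain $c$ of $\Gamma$
with $\partial c = \partial\mu$. Then $z = \mu - c$ is a cycle of $\Sigma$.
Fix a nonempty face $\sigma$ of $\Sigma$.

We claim that $H_i^\sigma(\Delta, \partial\Delta)$ is zero for $i \le d-2$ and
is spanned by $\mu^\sigma$ for $i = d-1$. There is nothing to prove if
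$\sigma \notin \Delta$. Otherwise, (\ref{eq:les}) identifies this group with
$H_i^\sigma(\Delta)$ in case (M1) and with $H_{i-1}^\sigma(\partial\Delta)$ in
case (M2). Either way we get $k$, concentrated in degree $d-1$. Since $\sigma$
lies in a facet of $\Delta$, we have $\mu^\sigma \ne 0$, and the claim
follows.

The faces of $\Sigma$ not in $\Gamma$ are those of $\Delta$ not in
$\partial\Delta$, so (\ref{eq:les}) gives exact sequences
\[ H_i^\sigma(\Gamma) \to H_i^\sigma(\Sigma) \to
   H_i^\sigma(\Delta, \partial\Delta). \]
For $i \le d-2$ the outer terms vanish, and thus $\Sigma$ is Buchsbaum. For
$i = d-1$ the second map sends $z^\sigma$ to $\mu^\sigma$. Every
$y \in H_{d-1}^\sigma(\Sigma)$ is therefore of the form
$\lambda z^\sigma + y'$, with $\lambda \in k$ and
$y' \in H_{d-1}^\sigma(\Gamma)$. Proposition \ref{prop:extend} gives a cycle
$w$ of $\Gamma$ with $w^\sigma = y'$ (take $w = 0$ if
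$\sigma \notin \Gamma$). Then $y = (\lambda z + w)^\sigma$, and the same
proposition shows that $\Sigma$ is Buchsbaum*.
\end{proof}

\section{Rigidity of the graph}
\label{sec:graph}

This section concerns the graph $\gG(\Delta)$ formed by the vertices and edges
of $\Delta$. We refer to \cite[Section 2]{Ne} for the definition of generic
$d$-rigidity, of which only two properties are needed. A \emph{subchain} of a
chain is the sum of some of its terms, and a nonzero cycle $z$ is
\emph{minimal} if its only subchains which are cycles are $0$ and $z$. The
following are stated as Theorems 2.2 and 2.3 in \cite{Ne}.
\begin{itemize}
\item[(R1)] (Fogelsanger \cite{Fo}) For $d \ge 3$, the complex generated by
the support of a minimal $(d-1)$-cycle over $k$ has a generically $d$-rigid
graph.
\item[(R2)] (Asimow and Roth \cite{AR}) The union of two generically $d$-rigid
graphs with at least $d$ common vertices is generically $d$-rigid.
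\end{itemize}

The plan of covering $\Delta$ by minimal cycles and applying (R1) and (R2) is
due to Nevo \cite{Ne}, and it is followed in \cite{AW}. There the cycles are
built from cycles in vertex links, by induction on the dimension. We start
from a face of codimension one instead, which makes the induction unnecessary.

\begin{theorem}[{\cite[Theorem 4.1]{AW}}] \label{thm:rigid}
For $d \ge 3$, every connected Buchsbaum* complex $\Delta$ of dimension $d-1$
has a generically $d$-rigid graph.
\end{theorem}

\begin{proof}
We first show that any two adjacent facets $F, F'$ lie in the support of a
minimal cycle. Let $\rho = F \cap F'$. With suitable orientations, $F - F'$ is
an element of $H_{d-1}^\rho(\Delta)$. By Proposition \ref{prop:extend}, some
$(d-1)$-cycle involves $F$ and $F'$ but no other facet containing $\rho$.
Choose such a cycle $z$ with as few terms as possible. If a subchain $z'$ of
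$z$ is a cycle, then so is the subchain $z - z'$, and one of the two involves
$F$. That one must involve $F'$ as well, since $\rho$ cancels in its boundary.
By the choice of $z$, it equals $z$. Thus $z$ is minimal.

By Theorem \ref{thm:main}, $\Delta$ has $m \ge 2$ facets. By strong
connectivity, they can be listed as $F_1, \dots, F_m$ so that each $F_j$ with
$j \ge 2$ is adjacent to an earlier facet. By (R1), some generically $d$-rigid
subgraph $\gG_j$ of $\gG(\Delta)$ contains all vertices and edges of these two
facets. For $j \ge 3$, the $d$ vertices of the earlier facet belong both to
$\gG_j$ and to $\gG_2 \cup \dots \cup \gG_{j-1}$. Repeated use of (R2) shows
that $\gG_2 \cup \dots \cup \gG_m = \gG(\Delta)$ is generically $d$-rigid.
\end{proof}

\end{document}
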